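\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\aj}{\mathrm{aj}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
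\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[The structure of the double ramification locus]{The structure sheaf and the connected components of the twisted double ramification locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moduli space of rubber $k$-log-canonical divisors carries the twisted double ramification cycle, which is known to be a weighted sum over star graphs. We give the equations of this space at every point, and we lift the star graph formula from cycles to coherent sheaves. On a natural log-modification, the virtual structure sheaf is an iterated extension of explicit vector bundles on smooth proper stacks. This yields a formula in integral $K$-theory, for all $k\geq 1$ and all orders $m_1,\dots,m_n$, in which new graphs appear. We also prove that, in genus at least two, the connected components of the moduli space are indexed by the positive divisors of $\gcd(2k,m_1,\dots,m_n)$.
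\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Let $k\geq 1$, and let $\m=(m_1,\dots,m_n)$ be integers with sum $k(2g-2)$. The twisted double ramification cycle is a class of codimension $g$ on $\Mbar_{g,n}$ extending the virtual class of the stratum
$$\cH^k_g(\m)=\Big\{(C,p_1,\dots,p_n)\in\cM_{g,n}\ \Big|\ \omega_C^{k}\simeq\cO_C\big(\textstyle\sum m_ip_i\big)\Big\}.$$
Farkas and Pandharipande \cite{FP} compactified the stratum by the space $\widetilde\cH^k_g(\m)\subset\Mbar_{g,n}$ of twisted canonical divisors. We speak of the \emph{holomorphic case} when every $m_i$ is a non-negative multiple of $k$. Outside this case, $\widetilde\cH^k_g(\m)$ has pure codimension $g$ and carries the weighted fundamental class \cite{FP,Sch}
\begin{equation}\label{star}
H^k_g(\m)=\sum_\Gamma\frac{\prod_eI_e}{k^{\#V_\out}\,|\Aut\Gamma|}\ \xi_{\Gamma*}\Big[\overline\cH^k_{g_0}(\m_0)\times\prod_{v\in V_\out}\overline\cH^1_{g_v}(\m_v/k)\Big].
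\end{equation}
The sum is over simple star graphs, with one central vertex, a set $V_\out$ of outlying vertices and twists $I_e$, and $\xi_\Gamma$ is the gluing map.

Gu\'er\'e \cite{Gue} interpreted the weights as multiplicities of a moduli space of log-sections of $\omega_{\log}^k$ up to scaling, called rubber $k$-log-canonical divisors. His main theorem states that, for $k=1$ and outside the holomorphic case, the fundamental cycle of its principal part pushes forward to \eqref{star}. The subject has since developed as follows.
\begin{itemize}
\item Holmes \cite{Hol} and Marcus--Wise \cite{MW} gave the moduli problem its present form $\st\colon\cD\to\Mbar_{g,n}$, which is the one we use. Holmes--Schmitt \cite{HS} computed the local rings of $\cD$ at its generic points, and obtained $\st_*[\cD]=H^k_g(\m)$ for all $k\geq1$ outside the holomorphic case. This class is given by Pixton's formula \cite{BHPSS}.
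\item The formula was refined by spin parity in \cite{HPS}. A variant for the holomorphic case is due to Sauvaget \cite{Sau}.
\item For $k=1$, a log-modification of $\cD$ contains the space of multi-scale differentials \cite{BCGGM,CGHMS}, and equations for this subspace are given in \cite{GHM}. The virtual structure sheaf is studied in \cite{ACH}.
\end{itemize}

Formula \eqref{star} only sees the generic points of $\cD$. The aim of this paper is to describe the whole space. We start with its equations.

\begin{thm}[see Theorem \ref{local}]
At every closed point, and up to smooth factors, $\cD$ is formally isomorphic to the subscheme of the product of an affine toric variety and an affine space defined by
$$\sum_{e^+=v}\zeta_e^+\,t_e^{I_e/k}\,r_e=\sum_{e^-=v}\zeta_e^-\,r_e.$$
There is one equation for each component $v$ of the curve on which the $k$-differential is the $k$-th power of a $1$-form without marked poles. The monomial $t_e$ smooths the node $e$, the $r_e$ are coordinates of the affine space, and the $\zeta_e^\pm$ are $k$-th roots of unity.
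\end{thm}

We then construct a log-modification $\nu\colon\cZ\to\cD$. For each star graph $\Gamma$, now with \emph{any number} of central vertices, we define a finite morphism $\iota_\Gamma\colon\cZ_\Gamma\to\cZ$ and a vector bundle
$$\cE_\Gamma=\bigotimes_{v\in V_\out}\Theta_v\otimes\big(N_v\oplus N_v^2\oplus\dots\oplus N_v^{\ell_v/k}\big)$$
on $\cZ_\Gamma$. Here $\ell_v$ is the least common multiple of the twists at $v$, the line $\Theta_v$ is spanned by the $1$-form at $v$, and $N_v$ is the normal bundle of a boundary divisor.

\begin{thm}[see Theorem \ref{sheaf}]
The stacks $\cZ_\Gamma$ are smooth and proper. Outside the holomorphic case, $\cZ$ is a local complete intersection, $\bigsqcup\cZ_\Gamma$ is the normalization of $\cZ_{\mathrm{red}}$, and $\cO_\cZ$ has a filtration by ideals with
$$\operatorname{gr}\cO_\cZ\simeq\bigoplus_\Gamma\iota_{\Gamma*}\cE_\Gamma,\qquad R\nu_*\cO_\cZ=\cO_\cD.$$
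For all $k\geq1$ and all $\m$, in the integral Grothendieck group of coherent sheaves on $\cD$,
$$[\cO^\vir_\cD]=\sum_\Gamma R\nu_*\iota_{\Gamma*}[\cE_\Gamma]-R\nu_*[\Theta].$$
The last term occurs only in the holomorphic case, where $\Theta$ is a tautological line bundle on the closure of $\cH^1_g(\m/k)$.
\end{thm}

Taking ranks gives back \eqref{star}. The graphs with several central vertices do not contribute to the cycle, but they do contribute in $K$-theory, see Remark \ref{example}.

These identities hold on each connected component of $\cD$. Our last result finds the components, and shows that torsion order and spin parity are their only invariants.

\begin{thm}[see Theorem \ref{components}]
For $g\geq2$, the connected components of $\cD$ are in bijection with the positive divisors of $\gcd(2k,m_1,\dots,m_n)$.
\end{thm}

There are no exceptions, whereas the open strata have hyperelliptic and sporadic components \cite{KZ,AA}. From the classification of open strata in genus at least two, we only use the case of $\cH_2^k(2k)$, due to Bogatyr\"ev--Gendron \cite{BG}. The case $k=0$ is not covered: our deformation argument divides by $k$.

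\section{The moduli space}

In this section, we recall the stack $\cD$ and we define $\cZ$, $\cZ_\Gamma$ and $\cE_\Gamma$. We work over $\CC$ with fine and saturated log-structures, and the markings carry no log-structure. We assume $2g-2+n>0$ and we put
$$c_i=m_i+k,\qquad L=\omega_{\log}^k\big(-\textstyle\sum c_ip_i\big).$$
Local rings of stacks are those of \'etale charts.

\subsection{Twisted graphs and log-differentials}\label{setup}

Consider a stable graph with vertex set $V$, edge set $E$, and an integer $c_h$ at each half-edge. We ask that $c_h=c_i$ at the $i$-th leg, that the two integers of an edge be opposite, and that
$$\sum_{h\to v}c_h=k(2g_v-2+n_v)\qquad\text{for all }v\in V.$$
We call $m_h=c_h-k$ the \emph{order} at $h$ and $I_e=|c_h|$ the \emph{twist} of the edge $e$. An edge of twist zero is \emph{horizontal}, and we name its ends $e^\pm$ arbitrarily. Any other edge is \emph{vertical}. It goes down from the end $e^+$, where $c_h>0$, to the end $e^-$. The graph is a \emph{twisted graph} if a cycle which never goes up contains only horizontal edges.

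Let $\cM$ be the stack of stable log-curves $C/S$ with a piecewise linear function $\alpha$, that is, a section of $\overline M_C^{\mathrm{gp}}$ modulo $\overline M_S^{\mathrm{gp}}$, whose outgoing slopes $c_h$ define a twisted graph. Let $L(\alpha)$ be the line bundle whose generators are the sections of $L^\times\otimes_{\cO^\times}M_C^{\mathrm{gp}}$ lying over $\alpha$. It has multidegree zero, so it defines a map $\aj\colon\cM\to J$ to the universal semi-abelian Jacobian. We set
$$\cD=\cD^k_g(\m)=\aj^{-1}(0),\qquad\cO_\cD^\vir=L\aj^*(0_*\cO),\qquad[\cD]^\vir=0^![\cM].$$
Locally, $\cO^\vir_\cD$ is the Koszul complex of $g$ functions on $\cM$. We use the following facts from \cite{Hol,MW,HS}.
\begin{itemize}
\item The Deligne--Mumford stack $\cM$ is log-\'etale over $\Mbar_{g,n}$. The stack $\cD$ is proper and its image is $\widetilde\cH^k_g(\m)$.
\item The strata of $\cM$ correspond to twisted graphs $\Gamma$. The cone $\sigma_\Gamma\subset\mathbb R_{\geq0}^E$ consists of the lengths $\delta_e$ for which the system $\alpha(e^-)-\alpha(e^+)=I_e\delta_e$ has a solution.
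\item Over a fixed curve, the stratum is a torsor under the quotient of $\GG^E$ by the subtorus spanned by $\sigma_\Gamma$. The map $\aj$ is equivariant for
\begin{equation}\label{torus}
\GG^E\to H^1(\Gamma,\GG),\qquad(t_e)\mapsto(t_e^{I_e}).
\end{equation}
In particular, $\aj$ is quasi-finite.
\end{itemize}

\begin{rem}\label{powers}
If $f$ divides $k$ and all the $m_i$, then $\alpha\mapsto f\alpha$ embeds the stack $\cM$ for $(k/f,\m/f)$ as an open substack of $\cM$, and it multiplies $\aj$ by $f$. Multiplication by $f$ is \'etale on $J$. Hence the proper stack $\cD_g^{k/f}(\m/f)$ is open and closed in $\cD$, with the same virtual structure. We put $\cD^\hol=\cD^1_g(\m/k)$ in the holomorphic case, and $\cD^\hol=\emptyset$ otherwise.
\end{rem}

\subsection{The log-modification}

\begin{dfn}
A \emph{tube} of a twisted graph is a non-empty connected set $K\subsetneq V$ such that every edge with exactly one end in $K$ goes down from $K$. We write $\partial K$ for the set of these edges and $\ell_K$ for the least common multiple of their twists. A set of tubes is \emph{nested} if any two of them are disjoint or comparable under inclusion.
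\end{dfn}

At each point of $\sigma_\Gamma$, the function $\alpha$ can be written in a unique way as
$$\alpha=\text{constant}-\sum_{K\in\cN}a_K\mathbf 1_K,\qquad a_K>0,\quad\cN\text{ nested}.$$
Indeed, $\cN$ is the set of connected components of the proper sublevel sets $\{\alpha\leq x\}$. This is the decomposition of a $P$-partition into connected order ideals used by F\'eray--Reiner \cite{FR}. It gives a simplicial subdivision of $\sigma_\Gamma$, compatible with edge contractions and automorphisms. The rays correspond to the horizontal edges and to the tubes, and the primitive vector of the ray $K$ has $a_K=\ell_K$.

Let $\tM\to\cM$ be the smooth toroidal stack defined by these subdivisions and their primitive vectors, and let $\nu\colon\cZ\to\cD$ be its base change. We define $\cO^\vir_\cZ$ using $\tM\to J$. The map $\tM\to\cM$ is locally toric, proper and birational, so the derived push-forward of $\cO$ is $\cO$. The projection formula gives
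\begin{equation}\label{push}
R\nu_*\cO_\cZ^\vir=\cO^\vir_\cD.
\end{equation}
We write $\cZ=\cZ'\sqcup\cZ^\hol$, with $\cZ^\hol=\nu^{-1}(\cD^\hol)$.

A closed point of $\tM$ has a twisted graph and a nested set $\cN$. Its characteristic monoid, written multiplicatively, is free on elements $\tau_K$ for $K\in\cN$ and on the smoothing parameters $t_e$ of the horizontal edges. For a vertical edge, we have the non-empty product
\begin{equation}\label{te}
t_e=\prod_{K\in\cN,\ e\in\partial K}\tau_K^{\ell_K/I_e}.
\end{equation}
The set $\cN\cup\{V\}$ is a rooted tree under inclusion. For a member $K$, let $K^\circ$ be the complement in $K$ of its children. It is the set where $\alpha|_K$ takes its maximal value $\alpha_K$, and the edges inside it are horizontal. We denote by $C_K$ the subcurve corresponding to $K$.

\begin{dfn}
At a closed point of $\cZ$, a member $K$ of $\cN\cup\{V\}$ is \emph{holomorphic} if:
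\begin{itemize}
\item $k$ divides $c_h$ for every half-edge at a vertex of $K$, and $c_i>0$ for the legs of $K$;
\item the $k$-th root $L_K=\omega_{\log}(-\sum\frac{c_i}kp_i)\big(\frac{\alpha-\alpha_K}{k}\big)$ of $L(\alpha-\alpha_K)$, which is then defined near $C_K$, is trivial on $C_K$.
\end{itemize}
In that case we put $\Theta_K=H^0(C_K,L_K)$.
\end{dfn}

The children of a holomorphic member are holomorphic. The root $V$ is holomorphic exactly on $\cZ^\hol$.

\subsection{Star graphs}

\begin{dfn}
A \emph{star graph} is a twisted graph whose vertices are divided into \emph{outlying} and \emph{central} ones, so that every edge goes down from an outlying vertex to a central vertex, and $c_h\in k\ZZ_{>0}$ for every half-edge at an outlying vertex. It is \emph{simple} if it has one central vertex. The graph $\bullet$ without edges is a simple star graph, whose vertex is central.
\end{dfn}

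Let $\cZ_\Gamma^\circ\subset\cZ$ be the reduced locus where the twisted graph is $\Gamma$, the nested set is $\{\{v\}:v\in V_\out\}$, and these tubes are holomorphic. Let $\iota_\Gamma\colon\cZ_\Gamma\to\cZ$ be the normalization of its closure.

\begin{lem}\label{dim}
Let $\Gamma\neq\bullet$ be a star graph with $q$ central vertices. The map
$$\cZ_\Gamma^\circ\to\Big[\Big(\prod_{v\notin V_\out}\cH^k_{g_v}(\m_v)\times\prod_{v\in V_\out}\cH^1_{g_v}(\m_v/k)\Big)\Big/\Aut\Gamma\Big]$$
has fibers of dimension $q-1$, and has degree $\prod_eI_e/\prod_{v\in V_\out}\ell_v$ if $q=1$. The stacks $\cZ^\circ_\Gamma$ and $\cZ_\bullet^\circ\cap\cZ'$ have pure dimension $2g-3+n$.
\end{lem}

\begin{proof}
The stratum of $\tM$ is a torsor under $\GG^E/\GG^{V_\out}$, where $v$ acts on its edges with weights $\ell_v/I_e$. On this torus, the map \eqref{torus} is surjective. Its kernel has dimension $q-1$, and has the stated order if $q=1$. By \cite[Proposition 1.2]{Sch}, a component of a stratum has dimension $2g-2+n$ if it consists of $k$-th powers of holomorphic $1$-forms, and $2g-3+n$ otherwise. The total dimension is thus $\sum_v(2g_v-2+n_v)-q+(q-1)$.
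\end{proof}

We will see in Section \ref{sheafsec} that, at each point of $\cZ_\Gamma$, an outlying vertex $v$ specializes to a holomorphic tube $K$. This gives, \'etale locally, the line bundles $\Theta_v=\Theta_K$ and $N_v=N_K=\cO(\operatorname{div}\tau_K)$. Monodromy permutes them, so the bundle $\cE_\Gamma$ of the introduction is globally defined. We have $\cE_\bullet=\cO$. Finally, $\Theta$ denotes the line bundle $\Theta_V$ on the part $\cZ^\hol_\bullet$ of $\cZ_\bullet$ lying over $\cZ^\hol$.

\section{Equations of the moduli space}

Let $z$ be a closed point of $\cD$ or of $\cZ$, with characteristic monoid $P$. A chart of the log-structure and a generator $\eta$ of $L(\alpha)$ give a $k$-differential $\eta_v$, with orders $m_h$, on the normalization of each component. We say that $v$ is \emph{constrained} if $\eta_v=\theta_v^k$ for a meromorphic $1$-form $\theta_v$ without poles at the markings, and we then choose $\theta_v$. Let $E_k$ be the set of edges whose twist is divisible by $k$. It contains all the edges at constrained vertices.

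\begin{thm}\label{local}
Let $X\subset\Spec\CC[P][r_e:e\in E_k]$ be defined by the equations
\begin{equation}\label{eq}
F_v:=\sum_{e^+=v}\zeta_e^+t_e^{I_e/k}r_e-\sum_{e^-=v}\zeta_e^-r_e=0\qquad(v\text{ constrained}),
\end{equation}
with the $k$-th roots of unity $\zeta_e^\pm$ defined below. There are a point $x_0\in X$ over the origin of $\Spec\CC[P]$ and an isomorphism
$$\widehat\cO_z[[u_1,\dots,u_a]]\simeq\widehat\cO_{X,x_0}[[u'_1,\dots,u'_b]]$$
which respects the images of $P$ up to units.
\end{thm}

We first construct a map to $X$, and then prove that it is formally smooth.

\subsection{Residues at the nodes}

For a local Artin $\CC$-algebra $Q$, let $\mathrm{Def}(Q)$ be the set of deformations over $Q$ of the log-curve, of the chart and of $\eta$. Since $\cM$ and $\tM$ are log-\'etale over $\Mbar_{g,n}$, this functor is a torsor over the formal neighborhood of $z$ under the formal completion of $\operatorname{Hom}(P^{\mathrm{gp}},\GG)\times\GG$. It is therefore represented by a power series ring over $\widehat\cO_z$.

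Let $U_v$ be the affine curve obtained from the component $v$ by removing its nodes and markings. By formal patching, an element of $\mathrm{Def}(Q)$ is given by the following data, deforming those at $z$:
\begin{itemize}
\item a morphism of monoids $P\to Q$;
\item a marked curve over $Q$, with a presentation $Q[[x,y]]/(xy-t_e)$ at each node, where $x$ is the coordinate on the branch $e^+$;
\item a nowhere vanishing $k$-differential $\eta_v$ on the deformation of each $U_v$, equal to a unit times $x^{c_i}(dx/x)^k$ at the marking $p_i$;
\item a unit $\phi_e$ at each node, such that on the two punctured branches
$$\eta_{e^+}=x^{I_e}\phi_e\,(dx/x)^k,\qquad\eta_{e^-}=y^{-I_e}\phi_e\,(-dy/y)^k.$$
\end{itemize}

Let $e\in E_k$ and $\kappa=I_e/k$. We choose a $k$-th root of $\phi_e$ at $z$. It extends uniquely over $Q$, and has a unique expansion
$$\phi_e^{1/k}=\sum_{j>0}a_jx^j+\sum_{j\geq0}b_jy^j.$$
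Put $r_e=b_\kappa$. The forms $\theta_e^+=x^\kappa\phi_e^{1/k}dx/x$ and $\theta_e^-=-y^{-\kappa}\phi_e^{1/k}dy/y$ satisfy
$$\Res_{x=0}\theta_e^+=t_e^\kappa r_e,\qquad\Res_{y=0}\theta_e^-=-r_e.$$
Residues at nodes over Artin rings are also used in \cite{GHM}, following Neff and Wise.

If $v$ is constrained, then $\theta_v$ extends uniquely over $Q$ as well. On a branch $e^\pm$ at $v$, we have $\theta_v=\zeta_e^\pm\theta_e^\pm$ for a constant $k$-th root of unity $\zeta_e^\pm$. The residue theorem for $\theta_v$ reads $F_v=0$. We obtain a morphism from $\mathrm{Def}$ to the formal completion of $X$ at a point $x_0$.

\subsection{Formal smoothness}

\begin{proof}[Proof of Theorem \ref{local}]
It is enough to show that this morphism is formally smooth. Let $Q'\to Q$ be a small extension with kernel $\CC\epsilon$. Take an element of $\mathrm{Def}(Q)$ and a lift $(t',r')\in X(Q')$ of its image.

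We lift the curve to $Q'$ with nodes $xy=t'_e$. We lift the differential independently on each $U_v$, at each marking and at each node. For $e\in E_k$, we choose the lift of $\phi_e^{1/k}$ with $b_\kappa=r'_e$. On the punctured disc at a half-edge $h$ of a vertex $v$, the two lifts have a ratio $1+\epsilon f_h$ with $f_h\in\CC((x))$. We must correct our choices so that all the $f_h$ vanish. This can be done one vertex at a time.

Let $\theta\in x^{c_h/k}\CC[[x]]\,dx/x$ be a local $k$-th root of $\eta_v$ at $h$, on the closed fiber. Changing the gluing of the disc by a vector field $\epsilon\xi$, with $\xi\in\CC((x))\partial_x$, changes $f_h$ by
$$\mathrm{Lie}_\xi(\eta_v)/\eta_v=k\,d(\theta(\xi))/\theta.$$
The function $\theta(\xi)$ runs over $x^{c_h/k}\CC((x))$. Hence we can remove $f_h$ if $k\nmid c_h$, or if $k\mid c_h$ and $\Res_h(f_h\theta)=0$. The remaining obstruction is the vector
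$$o=\big(\Res_h(f_h\theta)\big)_{h\to v,\ k\mid c_h}.$$

We may also multiply the lift on $U_v$ by $1+\epsilon f$ with $f\in\cO(U_v)$, and the lift at a marking by $1+\epsilon f$ with $f\in\CC[[x]]$. Let $(\lambda_h)$ be a non-zero linear form vanishing on all the resulting changes of $o$. We must show that it vanishes on $o$.

We have $\sum\lambda_h\Res_h(f\theta)=0$ for all $f\in\cO(U_v)$. By Serre duality, there is a regular $1$-form $\beta\neq0$ on $U_v$ whose expansion at $h$ is $\lambda_h\theta$ if $k\mid c_h$, and $0$ otherwise. So every $c_h$ is divisible by $k$, every $\lambda_h$ is non-zero, and $\beta^k$ is a constant multiple of $\eta_v$. The vanishing on $\CC[[x]]$ shows that $\beta$ has no pole at the markings. Thus $v$ is constrained, and $\lambda(o)$ is a multiple of $\sum_h\Res_h(f_h\theta_v)$.

The product of this sum with $\epsilon/k$ is the difference between the total residue of the lift of $\theta_v$ on $U_v$ and the total residue of its local lifts. The first vanishes by the residue theorem. The second is $F_v(t',r')=0$.
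\end{proof}

\subsection{Equations of $\cZ$}

Now let $z\in\cZ$, and let $H\subset\cN$ be the set of holomorphic tubes. A member $K$ of $\cN\cup\{V\}$ is holomorphic if and only if its vertices are constrained and the $\theta_v$ can be chosen with $\zeta_e^+=\zeta_e^-$ for all edges inside $K$. We make such a choice on the maximal holomorphic members. We write $s_K=\tau_K^{\ell_K/k}$ when $k\mid\ell_K$, and we put
\begin{equation}\label{RK}
R_K=\sum_{e\in\partial K}\zeta_e^+r_e\prod_{\substack{K'\in\cN,\ K'\supsetneq K\\ e\in\partial K'}}s_{K'}\qquad(K\in H).
\end{equation}
For $k=1$, these are the sums in the global residue condition of \cite{BCGGM,GHM}.

\begin{pro}\label{tree}
Let $B$ be the quotient of the polynomial ring $\CC[P][R_K:K\in H]$ by the relations
\begin{equation}\label{EK}
s_KR_K=\sum_{K'\text{ child of }K}R_{K'},
\end{equation}
for the holomorphic members $K$ of $\cN\cup\{V\}$, the left side being zero for $K=V$. Then \eqref{RK} defines a morphism $X\to\Spec B$ which is smooth at $x_0$.
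\end{pro}

\begin{proof}
We adjoin the $R_K$ to the coordinates of $X$, and \eqref{RK} to its equations. For $K$ holomorphic, \eqref{te} and \eqref{RK} give
$$\sum_{v\in K^\circ}F_v=s_KR_K-\sum_{K'\text{ child of }K}R_{K'}.$$
We may thus replace one equation $F_v$ with $v\in K^\circ$ by \eqref{EK}. It suffices to show that the matrix of the coefficients of the $r_e$, in the other equations $F_v$ and in \eqref{RK}, has independent rows at the origin of $\Spec\CC[P]$.

Consider this matrix before any $F_v$ is removed. At the origin it is block diagonal, with a block for each $K\in\cN\cup\{V\}$. Let $\Gamma_K$ be the connected graph obtained from $K$ by contracting each child to a vertex. The columns of the block are the edges of $\Gamma_K$ which lie in $E_k$. Its rows are the constrained vertices of $K^\circ$ and the holomorphic children of $K$.

A relation between the rows is a function $\lambda$ on the vertices of $\Gamma_K$, zero on those which are not rows, with $\lambda(e^+)\zeta_e^+=\lambda(e^-)\zeta_e^-$ along every edge. By connectedness, a non-zero relation vanishes nowhere and is unique up to a scalar. Its existence implies that $K$ is holomorphic. In that case we have removed one row, and the others are independent.
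\end{proof}

\section{The structure sheaf}\label{sheafsec}

This section proves the sheaf version of the star graph formula.

\begin{thm}\label{sheaf}
For every star graph $\Gamma$, the stack $\cZ_\Gamma$ is smooth and proper, and $\iota_\Gamma$ is finite and unramified. Moreover:
\begin{enumerate}
\item The stack $\cZ'$ is a local complete intersection of dimension $2g-3+n$. Over $\cZ'$, the map $\bigsqcup\cZ_\Gamma\to\cZ_{\mathrm{red}}$ is the normalization, and $\cO_\cZ=\cO_\cZ^\vir$ has a finite filtration by ideals with associated graded sheaf $\bigoplus_\Gamma\iota_{\Gamma*}\cE_\Gamma$.
\item Over $\cZ^\hol$, the complex $\cO^\vir_\cZ$ is an iterated extension, in the derived category of $\tM$, of $\iota_{\bullet*}\Theta[1]$ and of sheaves whose direct sum is $\bigoplus_\Gamma\iota_{\Gamma*}\cE_\Gamma$.
\item We have $\cO_\cD^\vir=\cO_\cD$ outside $\cD^\hol$. In the Grothendieck group of coherent sheaves on $\cD$,
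$$[\cO^\vir_\cD]=\sum_\Gamma R\nu_*\iota_{\Gamma*}[\cE_\Gamma]-R\nu_*\iota_{\bullet*}[\Theta].$$
\end{enumerate}
\end{thm}

\subsection{The local filtration}

We keep the notation of Proposition \ref{tree}. An \emph{antichain} is a set $A\subset H$, possibly empty, of pairwise disjoint tubes. Let $A^\uparrow$ be the set of tubes of $H$ containing a member of $A$. Put
$$R_A=\prod_{K\in A}R_K,\qquad B_A=B/(s_K:K\in A;\ R_K:K\notin A^\uparrow),\qquad Y_A=(\Spec B_A)_{\mathrm{red}}.$$
Each relation \eqref{EK} which is not trivial in $B_A$ eliminates the variable of one child in $A^\uparrow$. Hence $B_A$ is a polynomial ring over $\CC[P]/(s_K:K\in A)$. In particular, $Y_A$ is smooth and irreducible. It lies in the divisors $\tau_K=0$ for $K\in A$, and is transverse to the other boundary strata.

Consider the locus of $\Spec B$ where the $\tau_K$, for $K\in A$, are the only generators of $P$ which vanish. Its closure is $Y_A$, because \eqref{EK} gives there $R_K=0$ for $K\notin A^\uparrow$, by induction from the leaves. The twisted graph on this locus is the star graph $\Gamma_A$ obtained by contracting the edges outside $\bigcup_{K\in A}\partial K$.

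We define weights by
$$w(K)=\sum_{v\notin K}(2g_v-2+n_v),\qquad w(A)=\sum_{K\in A}w(K).$$
The weight of a tube is positive, and decreases strictly when the tube grows. The number $w(A)$ only depends on $\Gamma_A$, so every star graph has a weight. Let $F^p\subset B$ be the ideal generated by the $R_A$ with $w(A)\geq p$.

\begin{lem}\label{filt}
Assume that $V$ is not holomorphic. Multiplication by the $R_A$ gives an isomorphism
$$\bigoplus_{w(A)=p}B_A\longrightarrow F^p/F^{p+1}.$$
The $Y_A$ are the irreducible components of $\Spec B$, and $F^p$ is the ideal of functions supported on $\bigcup_{w(A)\geq p}Y_A$.
\end{lem}

\begin{proof}
Let $w(A)=p$. A tube $K\in H\setminus A^\uparrow$ is either disjoint from all the members of $A$, or strictly contained in one of them. We add $K$ to $A$ in the first case, and replace that member by $K$ in the second. The weight increases, so $R_KR_A\in F^{p+1}$. For $K\in A$, relation \eqref{EK} gives in the same way $s_KR_A\in F^{p+1}$. The map is therefore well defined, and it is surjective.

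Suppose that $R_{A'}$ is non-zero in $B_A$. Then $A'\subset A^\uparrow$, and distinct members of $A'$ contain distinct members of $A$. So $w(A')\leq w(A)$, with equality only for $A'=A$. The projections thus induce a map $F^p/F^{p+1}\to\bigoplus_{w(A)=p}B_A$, and its composition with our map is diagonal with entries $R_A$.

The ring $B_A$ has a single associated prime. Where the $s_K$ with $K\notin A$ are invertible, the relations express the other variables in terms of the $R_K$ with $K\in A$, which remain free. Hence $R_A$ is not a zero divisor in $B_A$, and our map is injective.

The $Y_A$ are distinct, and they all have the dimension of $\Spec\CC[P]$. The ideal $F^p$ is supported on those of weight at least $p$, and the associated points of $B/F^p$ are the generic points of the others. The last assertions follow.
\end{proof}

\subsection{The filtration on $\cZ'$}

By Theorem \ref{local} and Proposition \ref{tree}, the formal branches of $\cZ'_{\mathrm{red}}$ at a closed point correspond to the $Y_A$ passing through its image. They are smooth, so the normalization is smooth and unramified. The generic point of the branch $Y_A$ lies in $\cZ^\circ_{\Gamma_A}$. Conversely, at a point of $\cZ_\Gamma^\circ$, this locus is the branch with $A=\cN$. Hence the normalization is $\bigsqcup\cZ_\Gamma$.

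By Lemma \ref{dim}, the stack $\cZ'$ has codimension $g$ in the smooth stack $\tM$. It is cut out by $g$ equations, so it is a local complete intersection and $\cO_{\cZ'}^\vir=\cO_{\cZ'}$.

Let $\cF^p\subset\cO_{\cZ'}$ be the ideal of sections supported on the components of weight at least $p$. Sections with support commute with flat base change, so $\cF^p$ corresponds to $F^p$ in every local model. \'Etale locally, $\cF^p/\cF^{p+1}$ is therefore the direct sum, over the branches $\cZ_A$ of weight $p$, of its subsheaves $\mathcal G_A$ of sections supported on $\cZ_A$.

To identify $\mathcal G_A$, we give an intrinsic meaning to $R_K$ for $K\in A$. Let $\widehat\cZ$ be the formal completion of $\cZ'$ along $\cZ_A$. We extend $\Theta_K$ to $\widehat\cZ$ as follows. Its generators are the generators $\theta$ of $L_K$, on a formal neighborhood of $C_K$, whose $k$-th power extends to a generator of $L(\alpha-\alpha_K)$ on the whole curve. They exist \'etale locally, since the $k$-th roots of a given generator form a $\mu_k$-torsor which is trivial on the proper connected fibers of $C_K$.

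A generator of $N_K^{\ell_K/k}$ is a section of $M^{\mathrm{gp}}$ lifting $s_K^{-1}$. Its product with $\theta$ is a regular $1$-form on the punctured lower branch of each node of $\partial K$. The opposite of the sum of the residues defines a canonical morphism
$$R_K\colon\Theta_K\otimes N_K^{\ell_K/k}\to\cO_{\widehat\cZ},$$
which is given by \eqref{RK} in the local model.

Let $\mathcal I$ be the ideal of $\cZ_A$. Multiplication by the sections $R_A\prod_{K\in A}\tau_K^{j_K}$ gives
$$\bigoplus_{\substack{0\leq j_K<\ell_K/k\\ \sum j_K=j}}\ \bigotimes_{K\in A}\Theta_K\otimes N_K^{\ell_K/k-j_K}\Big|_{\cZ_A}\longrightarrow\mathcal I^j\mathcal G_A/\mathcal I^{j+1}\mathcal G_A.$$
By Lemma \ref{filt}, this map is well defined and bijective on every complete local ring, hence is an isomorphism. The subsheaves $\bigoplus_A\mathcal I^j\mathcal G_A$ and these isomorphisms are canonical, so they glue. The sum over $j$ of the left sides is $\cE_{\Gamma_A}$. This proves (1).

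\subsection{The holomorphic part}\label{holsec}

By Remark \ref{powers}, we may assume that $k=1$ and that all $m_i\geq0$. Every tube is then holomorphic, so the branches of the closure of $\cZ^\circ_\Gamma$ correspond to the $Y_A$ with $\Gamma_A=\Gamma$. Thus $\cZ_\Gamma$ is again smooth and $\iota_\Gamma$ is unramified.

We deduce (2) from (1), applied to
$$\m^+=(m_1+1,m_2,\dots,m_n,-1).$$
We mark with $+$ the objects attached to $\m^+$, and we put $c=m_1+1$. Attach to a curve, at $p_1$, a rational tail carrying the markings $1$ and $n+1$. The new edge goes down to the tail with twist $c$, so the old vertex set $V$ becomes a tube. Let $\Delta\subset\tM^+$ be the smooth divisor $\tau_V=0$, and let $\Gamma_0$ be its generic graph.

The nested sets along $\Delta$ are the sets $\cN\cup\{V\}$, with $\cN$ nested in the old graph. We have $\ell_K^+=\operatorname{lcm}(\ell_K,c)$ if $K\in\cN$ carries $p_1$, and $\ell^+_K=\ell_K$ otherwise. Forgetting the tail therefore gives a map $b\colon\Delta\to\tM$, which is the root stack of orders $\ell_K^+/\ell_K$ along the divisors $\tau_K=0$. It commutes with the maps to $J$, so
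$$\cO^\vir_\cZ=Rb_*\big(\cO_{\cZ^+}\otimes^L\cO_\Delta\big).$$

Along $\Delta$, the section $R_V$ is invertible. Indeed, the form on the tail has two poles and one of them is simple, so its residue at the node is not zero. The branches of $\cZ^+$ meeting $\Delta$ are thus of two kinds.

Let first $A$ be a non-empty antichain in $\cN$. The branch is transverse to $\Delta$, and its intersection with $\Delta$ is the reduced preimage under $b$ of the branch $A$ of $\cZ_{\Gamma_A}$. On this intersection, the stabilizers of the root stack act trivially on $(N_K^+)^j$ only when $\ell_K^+/\ell_K$ divides $j$, and $(N_K^+)^{\ell_K^+/\ell_K}=b^*N_K$. So restriction to $\Delta$ followed by $Rb_*$ turns the corresponding graded pieces of $\cO_{\cZ^+}$ into $\bigoplus_{\Gamma\neq\bullet}\iota_{\Gamma*}\cE_\Gamma$.

Let now $A=\{V\}$. The component $\cZ^+_{\Gamma_0}$ is $b^{-1}(\cZ_\bullet)$. The sheaf $\mathcal G_A$ is the line bundle $\Theta_V\otimes N_V^c$ on a thickening with local ring $\cO_{\cZ_{\Gamma_0}^+}[\tau_V]/(\tau_V^c)$. Its derived restriction to $\Delta$ has two cohomology sheaves on $\cZ^+_{\Gamma_0}$. In degree $0$ it is $\Theta_V\otimes N_V^c$, which is trivialized by $R_V$, and in degree $-1$ it is $\Theta_V$. They push forward to $\cE_\bullet$ and $\Theta[1]$. This proves (2).

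Finally, $\cD\setminus\cD^\hol=\nu(\cZ')$ has codimension $g$ in the Cohen--Macaulay stack $\cM$, so its Koszul complex is a resolution. Part (3) follows from (1), (2) and \eqref{push}. This ends the proof of Theorem \ref{sheaf}.\qed

\subsection{Multiplicities}

\begin{cor}
Outside the holomorphic case, $\st_*[\cD]=H^k_g(\m)$. In the holomorphic case, $\st_*[\cD]^\vir$ is given by the sum \eqref{star}, once the part $[\overline\cH^1_g(\m/k)]$ of the term $\Gamma=\bullet$ is replaced by $-\st_*\nu_*(c_1(\Theta)\cap[\cZ^\hol_\bullet])$.
\end{cor}

\begin{proof}
The multiplicity of $\cZ'$ along $\cZ_\Gamma$ is the rank $\prod_v\ell_v/k$ of $\cE_\Gamma$. The virtual cycle of $\cZ^\hol$ is $b_*(\Delta\cdot[\cZ^+])$. By Section \ref{holsec}, it has the same coefficients for $\Gamma\neq\bullet$, and $\Gamma_0$ contributes $c\cdot c_1(N_V)=-c_1(\Theta)$. By Lemma \ref{dim}, the graphs which are not simple push forward to zero, and the simple ones get the weights of \eqref{star}.
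\end{proof}

The first assertion is the theorem of \cite{Gue,HS}. The class in the second assertion only depends on $\m/k$, as predicted by \cite[Conjecture A$'$]{Sch}; compare with \cite{Sau}.

\begin{rem}\label{example}
Simple star graphs do not suffice in $K$-theory. Take $k=1$, and let $\Gamma$ have one outlying vertex, joined by edges of twists $a$ and $b$ to two central vertices, each with a marked pole. At a general point with this graph, $\cD$ has the equation $r_1t_1^a+r_2t_2^b=0$ with $r_1r_2\neq0$. Over this point, the theorem gives $\cO_\cZ$ as an extension of $\cO_{\cZ_\bullet}$ by a sheaf of class $[\cE_\Gamma]$, and $\cZ_\bullet\to\cD$ is the normalization. Hence the generic length of $R\nu_*\iota_{\Gamma*}[\cE_\Gamma]$ is the opposite of the $\delta$-invariant of the curve $t_1^a+t_2^b=0$. It is non-zero for $a,b\geq2$.
\end{rem}

\section{Connected components of the moduli space}

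Let $g\geq2$ and $\rho=\gcd(2k,m_1,\dots,m_n)$. An \emph{elliptic tail} is an unmarked subcurve of arithmetic genus one attached at a single node. A \emph{standard curve} is obtained from a genus-one curve of compact type, carrying all the markings, by attaching smooth elliptic tails at points $q_1,\dots,q_{g-1}$. In the Jacobian of the genus-one curve, put
$$T=\sum_i\frac{m_i}\rho\,p_i-\frac{2k}\rho\sum_jq_j.$$
The standard curve defines a point of $\cD$ if and only if $\rho T=0$.

\begin{thm}\label{components}
For each positive divisor $d$ of $\rho$, the standard curves on which $T$ has order $d$ lie in one connected component $W_d$ of $\cD$. The $W_d$ are distinct, and there are no other components.
\end{thm}

\subsection{The invariants}

For each divisor $f$ of $\rho$, we define an open and closed substack $\cD[f]\subset\cD$. If $f\mid k$, it is $\cD^{k/f}_g(\m/f)$.

Otherwise $f=2f'$, where $k'=k/f'$ is an odd integer and the $m_i'=m_i/f'$ are even. Over $\cD_g^{k'}(\m')$, consider the line bundle
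$$\omega^{(1-k')/2}\big(\textstyle\sum\frac{m_i'}2p_i\big)(-\alpha/2).$$
After a root construction on the base, it is defined on the orbifold curve with stabilizers $\mu_2$ at the nodes of odd twist, and it is fiberwise a square root of $\omega$. Its parity is locally constant \cite{Cor,AJ}; see also \cite{CC,HPS}. We let $\cD[f]$ be the part of $\cD_g^{k'}(\m')$ where this parity is that of $g$.

On a standard curve, the spin structure has one section on each tail, and it is $(\rho/f)T$ on the genus-one curve. In both cases, we obtain:
\begin{equation}\label{inv}
\text{a standard curve lies in }\cD[f]\iff(\rho/f)T=0.
\end{equation}

\subsection{Moving a subcurve}

For a vertex $v$ of a twisted graph, we write $\cD_v=\cD^k_{g_v}(\m_v)$, and similarly $\cM_v$ and $J_v$.

\begin{lem}\label{move}
Let $\Gamma$ be a twisted graph whose horizontal edges are all separating. Let $\cD_\Gamma$ be the stack of points of $\cD$ with a contraction of their twisted graph onto $\Gamma$. Then every connected component of $\cD_\Gamma$ maps onto a connected component of $\prod_v\cD_v$.
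\end{lem}

\begin{proof}
Define $\cM_\Gamma$ in the same way. No cycle of $\Gamma$ is horizontal, so $\dim\sigma_\Gamma=\#E-h^1(\Gamma)$, and $\cM_\Gamma$ has pure dimension $\sum\dim\cM_v+h^1(\Gamma)$. The Jacobian $J_\Gamma$ of the glued curve is an $H^1(\Gamma,\GG)$-torsor over $\prod J_v$. The map
$$\cM_\Gamma\to\Big(\prod\cM_v\Big)\times_{\prod J_v}J_\Gamma$$
is quasi-finite, since $\aj$ is. Its target is normal and has the same dimension, so it is universally open by Chevalley's criterion \cite[14.4.4]{EGA}. Its base change over the zero section of $J_\Gamma$ is $\cD_\Gamma\to\prod\cD_v$, which is therefore open. It is also proper.
\end{proof}

In genus zero, $\cD=\Mbar_{0,n}$ is connected. In genus one, we have the following.

\begin{lem}\label{genusone}
Let $W$ be a connected component of $\cD^k_1(\m)$. If $\m=0$, then $W$ contains all curves of compact type, and we put $d=1$. Otherwise, let $\delta=\gcd(\m)$.
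\begin{enumerate}
\item For each $d\mid\delta$, the curves of compact type on which $\sum(m_i/\delta)p_i$ has order $d$ form a non-empty connected set. The component $W$ contains this set for some $d$.
\item Fix such a $d$. Let $S$ be a set of markings, let $M=|\sum_{i\in S}m_i|$, and assume $dM/\delta\geq2$. Then $W$ contains a curve where the markings of $S$ have collided at one point of a smooth genus-one component, and the other markings at a second point.
\item Under the same assumption, let $x$ be a multiple of $\delta/d$ with $0<x<M$. The genus-one component in (2) degenerates in $W$ to two rational curves, joined by edges of twists $x$ and $M-x$. The side of positive total order is the lower one.
\end{enumerate}
\end{lem}

\begin{proof}
Outlying vertices have positive genus, so star graphs of genus one are trees. By Theorem \ref{sheaf}, the component $W$ contains a curve of compact type. On such a curve the twist is unique.

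The space of curves of compact type maps properly, with connected fibers, onto the space of smooth genus-one curves with $n$ points which may coincide. The vector $\m/\delta$ is primitive. After a change of basis, the locus in (1) is the preimage of a fiber power of the universal curve over the modular curve $Y_1(d)$. It is connected.

For (2), we choose the two points with a difference of exact order $d'=dM/\delta$. Such pairs are parametrized by the irreducible curve $Y_1(d')$. For $0<j<d'$, it contains the point $e^{2\pi i/d'}q^{j/d'}$ of the Tate curve. The limit has two edges whose lengths are in the ratio $j:d'-j$. Their twists add up to $M$, so they are $(d'-j)\delta/d$ and $j\delta/d$.
\end{proof}

\subsection{Elliptic tails}

\begin{pro}\label{tail}
For $g\geq2$, every connected component $W$ of $\cD$ contains a curve with an elliptic tail.
\end{pro}

\begin{proof}
We use induction on $2g-2+n$, and we assume that $W$ contains no such curve. A proper subcurve of a curve of $W$ is \emph{movable} if it is a vertex of a graph as in Lemma \ref{move}. We can then replace it by any point of its own connected component, while staying in $W$. The induction hypothesis gives:
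\begin{equation}\label{mov}
\text{movable subcurves have genus}\leq1,\text{ and those of genus one have }d\geq2.
\end{equation}
Indeed, if $d=1$, then all the special points can collide, which leaves an elliptic tail. In particular:
\begin{equation}\label{nocoll}
\text{no curve of $W$ has a rational tail carrying two or more markings.}
\end{equation}

\emph{Step 1: some point of $W$ has a vertical edge.} Otherwise $L$ is the pull-back of a line bundle $\Lambda$ on $W$, and $k\kappa_1=(2g-2+n)c_1(\Lambda)$. The class $\kappa_1=\pi_*c_1(\omega_{\log})^2$ is ample \cite{Cor2}, so $\Lambda$ is ample. But $\omega_{\log}$ is trivial along a branch of a node, so $\Lambda$ is numerically trivial on the boundary of $W$. This boundary is therefore finite.

It is locally defined by one equation, and all components of $W$ have dimension at least $2g-3+n\geq2g-2\geq2$. So it is empty, and $W$ is complete in $\cM_{g,n}$. Complete subvarieties of $\cM_g$ have dimension at most $g-2$ \cite{Diaz}, and $\cM_{g,n}\to\cM_{g,1}$ has affine fibers. We get $\dim W\leq g-1$, a contradiction.

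\emph{Step 2: we have $g=2$.} The parameters of the horizontal nodes are free in Theorem \ref{local}, so these nodes can be smoothed while keeping the others. Choose a point of $W$ without horizontal edges and with as many vertices as possible. There are at least two vertices, and none of them can be moved so as to acquire a vertical edge.

By \eqref{mov} and Lemma \ref{genusone}(3), all vertices have genus zero. On a rational vertex with at least four special points, the collision of $h$ and $h'$ creates an edge of twist $|c_h+c_{h'}-k|$. So such a vertex has $c_h=k/2$ for all $h$.

Take a vertex $v_0$ from which no edge goes down. It has some $c_h<0$, so it is trivalent. Since $\sum c_h=k>0$, it carries a marking $p$. The components of the complement of $v_0$ are movable. By \eqref{mov}, the vertex $v_0$ has two edges, $g=2$, and the complement consists of one or two subcurves of genus one.

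\emph{Step 3: we have $n=1$.} Assume $n\geq2$. If the complement has two components, then each carries a marking by \eqref{mov}. The union of $v_0$ with one of them is movable, has at least two markings, and has a negative order at its node. These markings can collide by Lemma \ref{genusone}(2), contradicting \eqref{nocoll}.

So the complement $v_1$ is connected. We call any point of $W$ of this shape an \emph{$(a,b)$-point}, where $a$ and $b$ are the twists of the two edges $e,e'$ going down from the genus-one subcurve $v_1$ to the trivalent rational vertex $v_0$ carrying $p$. We have $a+b=m_p$.

Suppose $a<k$. On $v_1$, let all the special points other than $e$ collide. The new edge goes down from the genus-one component, with twist $2k-a$. The new rational part and $v_0$ form a movable subcurve of genus zero carrying all the markings, contradicting \eqref{nocoll}.

Suppose $a=b=k$. By \eqref{mov}, some marking $q$ of $v_1$ has positive order. Let $q,e,e'$ collide. The new rational part and $v_0$ form a movable subcurve of genus one, with markings $p,q$ and one node. Since $m_p+m_q>0$, the markings $p$ and $q$ can collide, contradicting \eqref{nocoll}.

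Thus every $(a,b)$-point has $a,b\geq k$ and $M:=a+b-2k>0$. The markings of $v_1$ have total order $-M$, so they can collide. Hence there is only one of them, say $q$.

Among the $(a,b)$-points with $a\neq k$, choose one with $a$ minimal. The invariants of $v_1$ satisfy $\delta\leq a-k$ and $d\geq2$. We apply Lemma \ref{genusone}(3) to $S=\{q\}$ and $x=\delta/d\leq(a-k)/2$. Now $q$ lies on a rational vertex from which two edges go down, with twists $x$ and $M-x$. The complement of this vertex is movable of genus one, with orders
$$(-x-k,\ x-M-k,\ M+2k).$$
Its invariants $\delta',d'$ satisfy
$$\delta'/d'\leq(x+k)/2\leq(a+k)/4<a.$$
Lemma \ref{genusone}(3) with $S=\{p\}$ gives an $(a',b')$-point for every positive multiple $a'<M+2k$ of $\delta'/d'$. If $\delta'/d'\neq k$, we take $a'=\delta'/d'$. Otherwise $a\geq3k$, and we take $a'=2k$. Both cases contradict the minimality of $a$.

The remaining case $(g,n)=(2,1)$ is the next lemma.
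\end{proof}

\begin{lem}
Every connected component $W$ of $\cD_2^k(2k)$ contains a curve with an elliptic tail.
\end{lem}

\begin{proof}
Suppose that $W$ meets $\nu(\cZ_\Gamma^\circ)$ for some $\Gamma\neq\bullet$. An outlying vertex of $\Gamma$ has genus one and all its orders are zero, so Lemmas \ref{move} and \ref{genusone} give an elliptic tail. Otherwise $W$ contains a component of $\cH^k_2(2k)$. By Remark \ref{powers}, we may assume that this component is primitive, that is, its differentials are not proper powers.

By \cite[Corollary 1.6]{BG}, the primitive locus of $\cH^k_2(2k)$ is empty for $k=2$, is connected for $k=1$, $k=3$ and even $k\geq4$, and has two components for odd $k\geq5$. It suffices to find as many primitive components with an elliptic tail in their closure.

Take $E=\CC/(\ZZ+\ZZ\tau)$, with the tail attached at $0$ and the marking at a point $p=x\tau+y$ of order $d$, where $0\leq x,y<1$. We use $d=2k$ if $k=1$ or $k\geq4$, and we use $d=k$ if $k\geq3$ is odd. By \eqref{inv}, these curves do not lie in $\cD[f]$ for $1<f\mid k$. For odd $k\geq5$, the two choices are separated by $\cD[2]$. By Theorem \ref{local}, the node can be smoothed in $\cD$ when its residue $r_e$ vanishes.

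Let $\sigma$ and $\zeta$ be the Weierstrass functions, and let $\lambda$ be the $\mathbb R$-linear extension of the quasi-periods of $\zeta$. A local $k$-th root of the differential on $E$ is
$$\frac{\sigma(z-p)^2}{\sigma(z)^2}\,e^{2\lambda(p)z}\,dz.$$
Its residue at $0$ is $-2\sigma(p)^2G_{x,y}(\tau)$, where $G_{x,y}=\zeta(p)-\lambda(p)$ is Hecke's Eisenstein series of weight one. It is identically zero for $d=2$. For $d\geq3$, we find a zero with the valence formula, as in \cite{CKLW}.

The product of the $G_{x,y}$ over all points of order $d$ is a modular form for $\mathrm{SL}_2(\ZZ)$, of weight $\mu=d\varphi(d)\prod_{l\mid d}(1+1/l)$, with $l$ prime. When $\tau\to i\infty$, the series $G_{x,y}$ tends to $\pi\cot\pi y$ if $x=0$, and to $2\pi i(x-\frac12)$ otherwise. For $x=\frac12$, its leading term is $4\pi\sin(2\pi y)e^{\pi i\tau}$. The order of the product at the cusp is thus half the number of points of order $d$ with $x=\frac12$.

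This order is $0$ for odd $d$. For even $d>8$, it is at most $\varphi(d)<d\varphi(d)/8\leq\mu/12$. For $d=8$, it is $2<4=\mu/12$. In all the cases we use, some $G_{x,y}$ has a zero in the upper half-plane.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{components}]
By Proposition \ref{tail}, the gluing map
$$\Mbar_{1,1}\times\cD^k_{g-1}(\m,-2k)\to\cD^k_g(\m)$$
is surjective on connected components. We iterate down to $\cD^k_1(\m,-2k,\dots,-2k)$, where the orders have greatest common divisor $\rho$. By Lemma \ref{genusone}(1), every component of $\cD$ contains a standard curve, and the standard curves of a given order $d\mid\rho$ form a non-empty connected set. By \eqref{inv}, we have $W_d\subset\cD[f]$ if and only if $d$ divides $\rho/f$. Hence the $W_d$ are distinct.
\end{proof}

\begin{rem}
M\"obius inversion expresses the virtual cycle of $W_d$ in terms of those of the $\cD[f]$. Each of these is a double ramification cycle, or its even or odd part. Formulas of Pixton type for such classes are given in \cite{BHPSS,HPS}.
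\end{rem}

\begin{cor}
Let $g\geq2$, and exclude the case where $g=2$ and $\m$ is a permutation of $(2k,0,\dots,0)$. Then $\widetilde\cH^k_g(\m)$ is connected.
\end{cor}

\begin{proof}
Let $S$ be the set of markings of positive order. Their total order is a multiple of $\rho$ and is at least $2k(g-1)$. It equals $\rho$ only in the excluded case. We can therefore apply Lemma \ref{genusone}(3) to the genus-one part of a standard curve, with $x=\rho$, for every $d$. The rational trees and the tails can be chosen freely. So the same stable curve lies in the image of every $W_d$.
\end{proof}

\end{document}
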